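\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\ASC}{\textsc{Adaptive-SSC}}
\newcommand{\NSC}{\textsc{Nonadaptive-SSC}}

\begin{document}

\title{The Complexity of Stochastic Score Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In stochastic score classification, independent random bits are tested one at a time, each at its own cost, until it is known which of several given intervals contains their sum. Equivalently, one evaluates a symmetric Boolean function. We settle the open question of whether minimizing the expected cost is NP-hard. With two intervals, an optimal adaptive strategy has long been known. We prove that with three intervals the decision problem is NP-complete, even when the intervals are $\{0,1\}$, $\{2,3\}$ and $\{4,\ldots,n\}$. We also prove NP-completeness, again with three intervals, for non-adaptive strategies.
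\end{abstract}

\section{Introduction}

A physician has $n$ tests with which to assess a patient. Test $i$ costs $c_i$ and is positive with a known probability $p_i$, independently of the others. The patient's \emph{score} is the number of positive tests, and the possible scores are divided into intervals, or \emph{classes}, such as low, medium and high risk. The physician runs the tests one by one and stops once the remaining ones cannot change the class. She wants to minimize her expected cost. This is the \emph{Stochastic Score Classification} (SSC) problem \cite{GGHK18}. It is the same as the problem of evaluating a symmetric Boolean function at minimum expected cost, and it has been studied in operations research, information theory and approximation algorithms \cite{Ben81,AJO11,DJOPS12,GGHK22,GGN22,PS24}. A strategy is \emph{adaptive} if it may choose each test in the light of earlier outcomes, and \emph{non-adaptive} if it fixes the order in advance.

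With two classes, SSC is the classical problem of testing a $k$-out-of-$n$ system. An optimal adaptive strategy can then be read off from the orderings of the tests by $c_i/p_i$ and by $c_i/(1-p_i)$ \cite{Sal79,Ben81,CSF90}. For more classes there are constant-factor approximations, but neither an efficient exact algorithm nor a hardness result has been known, for either kind of strategy. Whether the problem is NP-hard was left open in \cite{GGHK18,GGHK22,PS24}. One obstacle is that the function being evaluated has no room to encode a hard instance, because it only counts ones. A reduction has to work through the costs and the probabilities.

\medskip
\noindent{\bf Our Results.}
We first observe (Theorem~\ref{theo:np}) that the versions of the problem we consider are in NP. We then show (Theorem~\ref{theo:nonadaptive}) that the non-adaptive problem is NP-hard with three classes.

\emph{Our main result \emph{(Theorem~\ref{theo:adaptive})} is that the adaptive problem is NP-hard for the three classes $\{0,1\}$, $\{2,3\}$ and $\{4,\ldots,n\}$.} In other words, it is NP-hard to find the cheapest way of deciding whether the number of ones is two or three. The number of classes cannot be lowered unless $\mathrm{P}=\mathrm{NP}$.

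Both reductions use the method by which Chen, Diakonikolas, Paparas, Sun and Yannakakis \cite{CDPSY14} proved that unit-demand item pricing is NP-hard. They make every random value zero with overwhelming probability, so that the objective is governed by its first- and second-order terms. They tune the instance so that all sensible solutions tie at first order. The second-order term is then a product of two complementary sums, which encodes \textsc{Partition}. Here the rare events are positive outcomes of cheap tests, and each cheap test must be placed either before or after one expensive test.

Adaptivity creates a difficulty that does not arise in pricing. A strategy that sees a rare event changes course, and what it gains by doing so is of the same order as the quadratic term. This can cancel the term or reverse its sign. We construct a gadget of four tests for which the term survives with the sign we need. The gadget's best first test depends on whether a one has already been seen, so the two kinds of placement commit the strategy to different continuations.

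\medskip
\noindent{\bf Previous Work.}
Gkenosis, Grammel, Hellerstein and Kletenik \cite{GGHK18,GGHK22} gave an $O(\log n)$-approximation for SSC, and another whose ratio is one less than the number of classes. Ghuge, Gupta and Nagarajan \cite{GGN22} obtained a constant ratio. It was improved to $6$ by Liu \cite{Liu22} and to $3+2\sqrt2$ by Plank and Schewior \cite{PS24}. Unit costs are treated in \cite{AJO11,DJOPS12,GHKL22}. Optimal adaptive strategies are known for some three-class cases, such as the unanimous vote problem, whose classes are $\{0\}$, $\{1,\ldots,n-1\}$ and $\{n\}$ \cite{GGHK18}. For non-adaptive strategies with unit costs, that problem has an exact algorithm \cite{KHMMY26} (see \cite{BDHL26} for extensions), and the two-class problem has a PTAS \cite{NRS25}.

The closest hardness result we know concerns \emph{weighted} scores: evaluating a linear threshold function optimally is NP-hard \cite{CQK89,DHK16}. The weights there encode a knapsack instance, so the argument does not apply to symmetric functions.

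\medskip
\noindent{\bf Related Work.}
Hardness has been proved for several other sequential problems with independent inputs. Examples are ordering in optimal stopping \cite{ASZ20}, Pandora's box with nonobligatory inspection \cite{FLL23}, and prophet secretary \cite{TY26}. Expansions in rare events were also used by Chen and Peng \cite{CP23} for first-price auctions.

\medskip
Section~2 defines the problems and states the theorems. Section~3 proves membership in NP. Section~4 gives the reduction for non-adaptive strategies, and Section~5 the one for adaptive strategies. Section~6 lists open questions.

\section{Preliminaries}

\subsection{Problem Definition and Main Results}

An instance has $n$ independent variables $x_i\in\{0,1\}$. Variable $i$ has a rational cost $c_i>0$ and equals $1$ with rational probability $p_i\in(0,1)$. We write $q_i=1-p_i$. All numbers are encoded in binary. The instance also gives a partition of $\{0,\ldots,n\}$ into intervals, called classes.

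Suppose that $s$ ones have been seen and $r$ variables are untested. The class is \emph{determined} if $s$ and $s+r$ lie in the same class. An adaptive strategy is a decision tree that tests variables until the class is determined, and then stops. A non-adaptive strategy is a permutation of the variables, which are tested in that order until the class is determined. The cost of a strategy is the expected total cost of its tests.

Given an instance and a rational $\theta$, the problem \ASC{} asks whether some adaptive strategy has cost at most $\theta$. The problem \NSC{} asks the same for non-adaptive strategies. Let $\mathcal C$ denote the partition into $\{0,1\}$, $\{2,3\}$ and $\{4,\ldots,n\}$.

\begin{theo}\label{theo:np}
\NSC{} is in NP, and so is \ASC{} with classes $\mathcal C$.
\end{theo}

\begin{theo}\label{theo:nonadaptive}
\NSC{} is NP-hard with three classes.
\end{theo}

\begin{theo}\label{theo:adaptive}
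\ASC{} is NP-hard with classes $\mathcal C$.
\end{theo}

A symmetric Boolean function is determined exactly when it is constant on the scores $s,\ldots,s+r$. Evaluating it is therefore SSC with its maximal intervals of constancy as the classes. Algorithms for this problem are usually asked only to output the next test, rather than the whole tree. Section~3 shows that this does not help.

\begin{corollary}\label{cor}
Let $f_n(x)=1$ if and only if $x_1+\cdots+x_n\in\{2,3\}$. Unless $\mathrm{P}=\mathrm{NP}$, no algorithm that spends polynomial time on choosing each test evaluates $f_n$ at minimum expected cost for all costs and probabilities.
\end{corollary}

\subsection{Degenerate Variables}

Each reduction uses one variable whose probability is $0$ or $1$. The definitions of ``determined'' and of a strategy do not involve the probabilities, and we leave them unchanged. In particular, such a variable counts as untested until it has been paid for. The next lemma lets us return to probabilities in $(0,1)$.

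\begin{lemma}\label{lem:degenerate}
Changing one probability by $\eta$ changes the cost of every strategy by at most $\eta\sum_i c_i$.
\end{lemma}
\begin{proof}
The two input distributions have total variation distance $\eta$, and on each input the strategy pays between $0$ and $\sum_i c_i$.
\end{proof}

\subsection{Light Variables}\label{sec:light}

An instance of \textsc{Partition} consists of positive integers $w_j$, $j\in N$, with sum $W$. It asks whether some $A\subseteq N$ has $w(A)=W/2$. Here and below, $y(A)$ stands for $\sum_{j\in A}y_j$. The problem is NP-complete, and stays so if we also require $|A|=|N|/2$ \cite{GJ79}. By scaling the $w_j$, we may assume that $W$ is even and exceeds any absolute constant we need.

Both reductions have a \emph{light} variable for each $j\in N$, with
$$
p_j=\frac{w_j}{W^4},\qquad\text{so that}\qquad \mu:=p(N)=W^{-3}.
$$
Every $p_j$ is at least $W^{-4}$, which is much larger than $\mu^2=W^{-6}$. For $J\subseteq N$ let
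$$
e(J)=\frac12\Big(p(J)^2-\sum_{j\in J}p_j^2\Big),
$$
the sum of $p_jp_{j'}$ over unordered pairs in $J$. We write $y=y'\pm\eta$ for $|y-y'|\le\eta$. All constants hidden in $O(\cdot)$ are absolute.

If $B=N\setminus A$, then
\begin{equation}\label{eq:gap}
p(A)\,p(B)=\frac{\mu^2}{4}-\frac{(w(A)-W/2)^2}{W^8}.
\end{equation}
This product equals $\mu^2/4$ when $w(A)=W/2$, and is smaller by at least $W^{-8}$ otherwise. An error of $O(\mu^3)=O(W^{-9})$ therefore does no harm. The total cost of all variables will be $O(1)$ in both reductions. By Lemma~\ref{lem:degenerate}, moving the degenerate probability by $\mu^3$ into $(0,1)$ adds only such an error.

\section{Membership in NP}

\begin{proof}[Proof of Theorem~\ref{theo:np}]
For \NSC{} the certificate is the permutation. Let $X_m$ be the sum of its first $m$ variables. The next variable is tested exactly when $X_m$ and $X_m+n-m$ lie in different classes. The distributions of the $X_m$ can be computed by dynamic programming, and they give the cost.

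For \ASC{} with classes $\mathcal C$ the certificate is the decision tree. Testing stops once four ones have been seen. So each internal node corresponds to a string of fewer than $n$ outcomes with at most three ones, and there are $O(n^4)$ such nodes. We can check the tree and compute its cost exactly in polynomial time.
\end{proof}

An algorithm as in Corollary~\ref{cor} would let us build an optimal tree with $O(n^4)$ calls and then compute its cost. The corollary thus follows from Theorem~\ref{theo:adaptive}.

\section{NP-hardness for non-adaptive strategies}

We prove Theorem~\ref{theo:nonadaptive} by a reduction from \textsc{Partition} with $|N|=2k\ge4$ and the requirement $|A|=k$. There are $n=2k+1$ variables: the light ones, and a variable $z$ with $p_z=c_z=1$. With $h=W^{-5}$, the light variables have costs
$$
c_j=p_j+h-p_j(\mu-p_j).
$$
These are positive, and $c(N)=O(\mu)$ because $|N|\le W$. The classes are
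$$
\{0\},\qquad\{1,\ldots,k+2\},\qquad\{k+3,\ldots,n\}.
$$
The first is determined by $n$ zeros, the second by a one together with $k-1$ zeros, and the third by $k+3$ ones. In particular, the first $k$ variables of a permutation are always tested.

Fix a permutation. Let $A$ be the set of light variables that precede $z$, and let $B=N\setminus A$.

\begin{itemize}
\item[]{\em Case 1: $|A|<k$.} We always pay for $z$ and for $k-1\ge1$ light variables. The cost is at least
$$1+(k-1)h+W^{-4}-\mu^2>1+kh.$$

\item[]{\em Case 2: $|A|>k$.} With probability at least $1-p(A)$, all of $A$ is zero, and we pay for $A$ and $z$. The cost is at least
$$(1-p(A))(1+c(A))\ge 1+(k+1)h-O(\mu^2)>1+kh.$$

\item[]{\em Case 3: $|A|=k$.} We always pay for $A$. We stop before $z$ if and only if $A$ contains exactly one $1$, which has probability $p(A)-2e(A)\pm O(\mu^3)$. We continue past $z$ only if $A$ contains at least two ones, so the tests in $B$ contribute at most $\mu^2c(N)=O(\mu^3)$. The cost is
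$$
c(A)+1-p(A)+2e(A)\pm O(\mu^3)=1+kh-p(A)\,p(B)\pm O(\mu^3).
$$
\end{itemize}

Set $\theta=1+kh-\mu^2/4+W^{-8}/2$, which is less than $1+kh$. By (\ref{eq:gap}), some permutation has cost at most $\theta$ if and only if some $A$ has $|A|=k$ and $w(A)=W/2$. This proves Theorem~\ref{theo:nonadaptive}.

\medskip
\noindent{\bf Remark.} If the last class begins at a constant $T$, the non-adaptive problem is easy. No other class can be determined while $T$ or more variables are untested. Among the first $n-T+1$ positions, placing $i$ just before $j$ rather than just after it changes the cost by $c_ip_j-c_jp_i$ times the probability that exactly $T-1$ ones precede them. So we may enumerate the last $T-1$ positions and sort the rest by $c_i/p_i$. The hardness in Theorem~\ref{theo:adaptive} is therefore due to adaptivity, and it needs a different construction.

\section{NP-hardness for adaptive strategies}

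We now prove Theorem~\ref{theo:adaptive}, by a reduction from \textsc{Partition} with no condition on $|A|$. The classes are $\mathcal C$ throughout. As long as $s\le3$ ones have been seen, the class is determined only if no variable is untested, or if exactly one is untested and $s$ is even.

The instance consists of the light variables and five further variables that do not depend on the input. We study these five first, and extract from them two constants $K$ and $\gamma$. Giving the light variables costs close to $Kp_j$ creates the first-order tie, and $\gamma$ is the coefficient of the quadratic term.

\subsection{The Gadget}

Let $\delta=10^{-3}$. The \emph{gadget} variables $1,2,3,4$, whose indices are not in $N$, are specified by their odds $o_i=p_i/q_i$ and their ratios $\sigma_i=c_i/q_i$:
$$
(o_1,o_2,o_3,o_4)=(120\delta,\,30\delta,\,10\delta,\,\delta),\qquad
(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=(5,3,2,1).
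$$
Note that $q_1q_2q_3q_4>1/2$, and that
\begin{equation}\label{eq:orders}
\sigma_i>\sigma_j\quad\text{and}\quad o_i\sigma_j>o_j\sigma_i\qquad\text{for } 1\le i<j\le4.
\end{equation}
There is also an \emph{idle} variable $d$, with $p_d=0$ and cost $\kappa=10^{-7}$. Its purpose is to ensure that, when one variable may be left untested, it is never a light one.

We may assume that $d$ is tested last, if at all. Indeed, given any strategy, answer $0$ for $d$ without testing it, and test it at the end if the class is still undetermined. This costs no more on any input with $x_d=0$.

Let $F(L;s)$ be the optimal remaining cost when $s$ ones have been seen and the untested variables are $d$ and those in $L$. Then $F(L;s)=0$ for $s\ge4$. Also, $F(\emptyset;s)$ is $0$ for $s\in\{0,2\}$ and $\kappa$ for $s\in\{1,3\}$. In all other cases $F(L;s)$ is the cost of the cheapest of the following \emph{options}:
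\begin{itemize}
\item \emph{test} some $i\in L$, at cost $c_i+p_iF(L-i;s+1)+q_iF(L-i;s)$;
\item if $|L|=1$ and $s\in\{0,2\}$, \emph{close} by testing $d$, at cost $\kappa$.
\end{itemize}

A \emph{state} is a pair $(U;s)$ with $U\subseteq\{1,2,3,4\}$ and $0\le s\le4$. We write $V(U;s)$ for $F(U;s)$ when $U$ contains only gadget variables, and we abbreviate $(\{1,3,4\};s)$ as $(134;s)$.

\begin{lemma}\label{lem:gadget}
In each of the following states, where $i<j<k$, the optimal option is unique.
\begin{enumerate}
\item In $(i;0)$ and $(i;2)$, close.
\item In $(ij;0)$ and $(ij;2)$, test $j$. In $(ij;1)$ and $(ij;3)$, test $i$.
\item In $(ijk;0)$ and $(ijk;2)$, test $j$. In $(ijk;1)$, test $i$.
\item In $(1234;0)$, test $2$. In $(1234;1)$, test $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
First replace $\kappa$ by $0$, and consider the normalized saving
$$S(U;s)=\frac{c(U)-V(U;s)}{\prod_{i\in U}q_i}.$$
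Testing $i$ yields the saving $o_iS(U-i;s+1)+S(U-i;s)$. For one variable, $S(i;s)$ is $\sigma_i$ if $s\in\{0,2,4\}$ and $0$ if $s\in\{1,3\}$.

In $(ij;s)$ with $s\in\{0,2\}$, tests $i$ and $j$ yield $\sigma_j$ and $\sigma_i$. With $s\in\{1,3\}$ they yield $o_i\sigma_j$ and $o_j\sigma_i$. In $(ijk;s)$ with $s\in\{0,2\}$, tests $i,j,k$ then yield
$$
\sigma_j+o_io_j\sigma_k,\qquad \sigma_i+o_io_j\sigma_k,\qquad \sigma_i+o_io_k\sigma_j.
$$
In these cases the claim follows from (\ref{eq:orders}). In $(ijk;1)$ the three tests yield the following multiples of $\delta$:
$$
\begin{array}{c|ccc}
ijk & \text{test }i:\ o_i\sigma_j+o_j\sigma_k & \text{test }j:\ o_j\sigma_i+o_i\sigma_k & \text{test }k:\ o_k\sigma_i+o_i\sigma_j\\ \hline
234 & \mathbf{70} & 60 & 63\\
134 & \mathbf{250} & 170 & 245\\
124 & \mathbf{390} & 270 & 365\\
123 & \mathbf{420} & 390 & 410
\end{array}
$$
With all four variables we obtain:
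$$
\begin{array}{c|c|c|c}
i & S(1234-i;0)=S(1234-i;2) & \text{test $i$ in }(1234;0) & \text{test $i$ in }(1234;1)\\ \hline
1 & 3+300\delta^2 & 3+8700\delta^2 & 430\delta+36000\delta^3\\
2 & 5+1200\delta^2 & \boldsymbol{5+8700\delta^2} & 400\delta+36000\delta^3\\
3 & 5+3600\delta^2 & 5+7500\delta^2 & \boldsymbol{440\delta+36000\delta^3}\\
4 & 5+7200\delta^2 & 5+7620\delta^2 & 425\delta+7200\delta^3
\end{array}
$$
In every listed state the best option leads by at least $\delta^2$ in normalized saving, and hence by more than $\delta^2/2>\kappa$ in cost. Restoring $\kappa$ raises the cost of each option by an amount in $[0,\kappa]$, so the best option is unchanged.
\end{proof}

\subsection{The First-Order Tie}

For $i\in U$, define the \emph{regret} of test $i$ in state $(U;s)$ as
$$
r_i(U;s)=c_i+p_iV(U-i;s+1)+q_iV(U-i;s)-V(U;s)\ \ge\ 0.
$$
A test is optimal if its regret is $0$. Note that $r_i(U;4)=c_i$.

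By Lemma~\ref{lem:gadget}, as long as it sees only ones, the optimal strategy for the gadget tests the variables in the order $(i_0,i_1,i_2,i_3)=(2,1,4,3)$. It passes through the states $v_k=(U_k;k)$ listed below, and it leaves this path for $u_k=(U_{k+1};k)$ if test $i_k$ gives a zero:
$$
\begin{array}{lllll}
v_0=(1234;0), & v_1=(134;1), & v_2=(34;2), & v_3=(3;3), & v_4=(\emptyset;4),\\
u_0=(134;0), & u_1=(34;1), & u_2=(3;2), & u_3=(\emptyset;3).
\end{array}
$$
It reaches $u_k$ with probability $\omega_k=p_{i_0}\cdots p_{i_{k-1}}q_{i_k}$, and $v_4$ with probability $P=p_1p_2p_3p_4$. So $\sum_k\omega_k=1-P$. Observe that one extra $1$ turns $u_k$ into $v_{k+1}$.

We define the constant $K$ by
\begin{equation}\label{eq:K}
g_0=0,\qquad g_{k+1}=\frac{g_k+r_{i_k}(U_k;k+1)}{p_{i_k}}\quad(0\le k\le3),\qquad K=g_4.
\end{equation}
Test $2$ is not optimal in $(1234;1)$, so $g_1,g_2,g_3$ and $K$ are positive.

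Next we define the rate $t(U;s)$ at which light variables of cost $Kp_j$ add to the optimal cost, per unit of probability. Lemma~\ref{lem:first} will justify this interpretation. Let
$$
\Delta(U;s)=V(U;s+1)-V(U;s)\qquad\text{and}\qquad \ell(U;s)=K+\Delta(U;s).
$$
Thus $\ell$ is the rate if the light variables are tested at once. Set $t(U;4)=0$, and for $s\le3$ set
\begin{align*}
t_i(U;s)&=p_i\,t(U-i;s+1)+q_i\,t(U-i;s),\\
t(U;s)&=\min\Big(\{\ell(U;s)\}\cup\{t_i(U;s): i\in U,\ r_i(U;s)=0\}\Big).
\end{align*}
The next lemma says that light variables should be tested at once in each $u_k$, should wait in $v_1,v_2,v_3$, and may do either in $v_0$.

\begin{lemma}\label{lem:tie}
Let $0\le k\le3$.
\begin{enumerate}
\item Every optimal test $i$ in $u_k$ has $t_i(u_k)>\ell(u_k)$. Hence $t(u_k)=\ell(u_k)$.
\item $t(v_k)=t_{i_k}(v_k)=\ell(v_k)-g_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g=\ell-t$, so that $g(U;4)=K$. If $r_i(U;s)=0$, the definition of regret gives
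$$p_i\Delta(U-i;s+1)+q_i\Delta(U-i;s)=\Delta(U;s)+r_i(U;s+1),$$
and therefore
\begin{equation}\label{eq:g}
\ell(U;s)-t_i(U;s)=p_i\,g(U-i;s+1)+q_i\,g(U-i;s)-r_i(U;s+1).
\end{equation}
By induction on $|U|$, this shows that $g(U;s)=0$ whenever $|U|+s\le3$. Each $u_k$ has $|U|+s=3$, so there the right side of (\ref{eq:g}) equals $-r_i(v_{k+1})$. By Lemma~\ref{lem:gadget}, the optimal test in $u_0$ and $u_1$ is $3$, and it is not optimal in $v_1$ or $v_2$. In $u_2$ and $u_3$ no test of a gadget variable is optimal. This proves part 1.

In $v_k$ the only optimal test is $i_k$, and the right side of (\ref{eq:g}) is $p_{i_k}g(v_{k+1})-r_{i_k}(U_k;k+1)$. We have $g(v_4)=K=g_4$. Downward induction on $k$, using (\ref{eq:K}), shows that this expression equals $g_k\ge0$ and that $g(v_k)=g_k$. This proves part 2.
\end{proof}

\subsection{The Sign of the Quadratic Term}

Our second constant is
\begin{equation}\label{eq:gamma}
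\gamma=\sum_{k=0}^3\omega_k\,t(v_{k+1})-t(1234;1).
\end{equation}
The reduction needs $\gamma>0$. For intuition, suppose that two light variables equal $1$ and all other variables equal $0$, so that one test can be skipped. If the first of the two ones is found before variable $2$ is tested, the strategy can turn to variables $3$ and $1$, and eventually skip variable $2$. If both are found later, it skips the cheaper variable $3$. Postponing both light variables thus carries a penalty of about $\sigma_2-\sigma_3=1$.

\begin{lemma}\label{lem:gamma}
$\gamma>0$.
\end{lemma}
\begin{proof}
Let $\pi$ be the probability that at least two gadget variables are zero. By Lemma~\ref{lem:tie}, $t(v_k)=p_{i_k}t(v_{k+1})+q_{i_k}\ell(u_k)$. Expanding, we get
\begin{equation}\label{eq:late}
\sum_k\omega_k\,t(v_{k+1})=q_1q_2\,\ell(34;1)+(p_1q_2+p_2q_1)q_4\,\ell(3;2)+\alpha\,\ell(\emptyset;3).
\end{equation}
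The three coefficients are the probabilities that, in the order $2,1,4,3$, the second zero appears at the second, third and fourth test. They sum to $\pi$.

To bound $t(1234;1)$, follow optimal tests from $(1234;1)$ and apply $t\le t_i$ at each step. Stop after three ones, where $t=0$, or after two zeros, where we apply $t\le\ell$. By Lemma~\ref{lem:gadget}, the first test is $3$. The second is $1$ if $x_3=0$, and $2$ if $x_3=1$. If the first two outcomes differ, the third test is $4$. Hence
\begin{equation}\label{eq:early}
t(1234;1)\le q_1q_3\,\ell(24;1)+p_1q_3q_4\,\ell(2;2)+p_3q_2q_4\,\ell(1;2)+\alpha'\ell(\emptyset;3),
\end{equation}
where $\alpha'$ is the probability that the second zero appears at the fourth test. These coefficients also sum to $\pi$.

Subtract (\ref{eq:early}) from (\ref{eq:late}). The constant $K$ cancels, so we may replace each $\ell$ by $\Delta$. Replacing $\kappa$ by $0$ changes each $\Delta$ by at most $\kappa$, and gives
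$$
\Delta(\emptyset;3)=0,\qquad \Delta(i;2)=q_i\sigma_i,\qquad
\Delta(i4;1)=q_iq_4(o_i\sigma_4-\sigma_i)\qquad(i\le 3).
$$
It follows that
\begin{align*}
\frac{\gamma+2\kappa}{q_1q_2q_3q_4}
&\ge(o_3\sigma_4-\sigma_3)+(o_1+o_2)\sigma_3-(o_2\sigma_4-\sigma_2)-o_1\sigma_2-o_3\sigma_1\\
&=1+(10+300-30-360-50)\,\delta\ =\ 0.87.
\end{align*}
Since $q_1q_2q_3q_4>1/2$, we have $\gamma>0$.
\end{proof}

\subsection{Reduction}

The instance has the four gadget variables, the idle variable, and the light variables of Section~\ref{sec:light}, whose costs are
\begin{equation}\label{eq:costs}
c_j=Kp_j+\lambda_j,\qquad\text{where}\qquad \lambda_j=\frac{\gamma}{2P}\,p_j(\mu-p_j).
\end{equation}
The numbers $K,\gamma,P$ are positive rational constants, so the costs are positive and computable in polynomial time. Note that $\lambda(N)=O(\mu^2)$.

The quantities $V,r_i,\ell,t_i,t$ are also absolute constants, and there are finitely many of them. Every strict inequality between them therefore has constant slack. Since $W$ is large, we also have $c_j+p_j\kappa<\kappa$ for all $j\in N$. So it is never optimal to close while a light variable is untested.

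\subsection{Analysis of the Expected Cost}

Fix a state $(U;s)$ with $s\le3$, and a set $J\subseteq N$ of untested light variables. A \emph{plan} consists of an ordered set $A\subseteq J$ and, if $B=J\setminus A$ is nonempty, a variable $i\in U$. The plan tests $A$ in order until a one appears. If none appears and $B\neq\emptyset$, it tests $i$. After that it continues optimally in every case.

Following an optimal strategy for as long as it tests light variables and sees zeros, we find that it is a plan. So $F(U\cup J;s)$ is the least cost of a plan.

For $j\in A$, let $Q_j$ be the probability that all variables before $j$ in $A$ are zero, and let $J_j$ be the set of light variables still untested after $j$. Let $Q_A$ be the probability that all of $A$ is zero. Since $\sum_{j\in A}Q_jp_j+Q_A=1$, the cost of the plan is exactly
\begin{equation}\label{eq:exact}
V(U;s)+\sum_{j\in A}Q_j\Big(c_j+p_j\big[F(U\cup J_j;s+1)-V(U;s)\big]\Big)+Q_A\,\beta,
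\end{equation}
where $\beta=0$ if $B=\emptyset$, and otherwise
$$
\beta=c_i+p_iF\big((U-i)\cup B;s+1\big)+q_iF\big((U-i)\cup B;s\big)-V(U;s).
$$
Call the plan \emph{sensible} if $B=\emptyset$ or $r_i(U;s)=0$.

\begin{lemma}\label{lem:first}
For every state $(U;s)$ and every $J\subseteq N$,
\begin{equation}\label{eq:first}
F(U\cup J;s)=V(U;s)+t(U;s)\,p(J)\pm O(\mu^2).
\end{equation}
If $s\le3$, then every plan has cost
\begin{equation}\label{eq:plan2}
V(U;s)+\ell(U;s)\big(p(A)-e(A)\big)+\lambda(A)+t(U;s+1)\big(e(A)+p(A)p(B)\big)+Q_A\beta\pm O(\mu^3).
\end{equation}
Moreover, every cheapest plan is sensible, and every sensible plan has cost
\begin{equation}\label{eq:plan1}
V(U;s)+\ell(U;s)\,p(A)+t_i(U;s)\,p(B)\pm O(\mu^2),
\end{equation}
where the term with $t_i$ is omitted if $B=\emptyset$.
\end{lemma}
\begin{proof}
We use induction on $|U|-s$. Its depth is bounded, so the hidden constants remain absolute. The case $s=4$ is trivial, so let $s\le3$.

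By induction, the bracket in (\ref{eq:exact}) is $\Delta(U;s)+t(U;s+1)p(J_j)\pm O(\mu^2)$. The summand for $j$ is therefore
$$
Q_j\Big(\ell(U;s)\,p_j+\lambda_j+t(U;s+1)\,p_j\,p(J_j)\Big)\pm O(\mu^2p_j).
$$
Let $A_j$ be the set of variables before $j$ in $A$. Then $Q_j=1-p(A_j)\pm\mu^2$, and
$$
\sum_{j\in A}p_j\,p(A_j)=e(A),\qquad \sum_{j\in A}p_j\,p(J_j)=e(A)+p(A)p(B).
$$
Summing over $j$ gives (\ref{eq:plan2}).

If $B\ne\emptyset$, induction also gives $\beta=r_i(U;s)+t_i(U;s)p(B)\pm O(\mu^2)$. Since $Q_A=1\pm\mu$, a sensible plan has cost (\ref{eq:plan1}). Any other plan exceeds $V(U;s)$ by at least a positive constant, and so is worse than a plan with $A=J$. Finally, the main terms of (\ref{eq:plan1}) are minimized by $A=J$ or by $A=\emptyset$, and their minimum is $V(U;s)+t(U;s)p(J)$. This proves (\ref{eq:first}).
\end{proof}

We can now compute the optimal cost to second order. Write $\tau=t(v_0)$ and $\tau'=t(1234;1)$, and let
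$$
C=V(v_0)+\tau\mu+\lambda(N)+(\tau'-\tau)\,e(N).
$$

\begin{lemma}\label{lem:second}
The optimal cost of the instance is
$$
C-\frac{\gamma}{2}\,\max_{A\subseteq N}\ p(A)\,p(N\setminus A)\ \pm\ O(\mu^3).
$$
\end{lemma}
\begin{proof}
We first determine the cheapest plans in the states $u_k$ and $v_1,v_2,v_3$, for an arbitrary $J\subseteq N$. Recall that every nonempty set of light variables has total probability at least $W^{-4}$, whereas $\mu^2=W^{-6}$.

In $u_k$, by (\ref{eq:plan1}) and Lemma~\ref{lem:tie}, a sensible plan with $B\neq\emptyset$ costs at least $\Omega(p(B))-O(\mu^2)>0$ more than a plan with $A=J$. So a cheapest plan has $A=J$. By (\ref{eq:plan2}) and $\ell(u_k)=t(u_k)$, its cost exceeds $V(u_k)$ by
\begin{equation}\label{eq:uk}
E_k(J)=t(u_k)\,p(J)+\lambda(J)+\big(t(v_{k+1})-t(u_k)\big)\,e(J)\pm O(\mu^3).
\end{equation}
In $v_k$ with $1\le k\le3$, a sensible plan with $A\neq\emptyset$ costs at least $g_kp(A)-O(\mu^2)>0$ more than the plan that tests $i_k$ at once. So it is optimal to test $i_k$ first.

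Now consider a sensible plan in $v_0$ with $J=N$. If $B\ne\emptyset$, its gadget test is $i_0=2$. By the previous paragraph, it then follows the path $v_1,v_2,\ldots$ without touching $B$, until it reaches $v_4$ or some $u_k$. These are the same tests that achieve $V(v_0)$. Hence $\beta=\sum_k\omega_kE_k(B)$, which also holds trivially when $B=\emptyset$.

Lemma~\ref{lem:tie} gives $\sum_k\omega_kt(u_k)=\tau$. So by (\ref{eq:uk}) and (\ref{eq:gamma}),
$$
\beta=\tau\,p(B)+(1-P)\lambda(B)+(\gamma+\tau'-\tau)\,e(B)\pm O(\mu^3).
$$
Since $Q_A=1-p(A)\pm\mu^2$, we have $Q_A\beta=\beta-\tau p(A)p(B)\pm O(\mu^3)$. Substitute this into (\ref{eq:plan2}). We have $\ell(v_0)=\tau$ because $g_0=0$, and $e(N)=e(A)+e(B)+p(A)p(B)$. The plan therefore costs
$$
C+\gamma\,e(B)-P\lambda(B)\pm O(\mu^3),
$$
whatever the order of $A$. By (\ref{eq:costs}),
$$
\gamma\,e(B)-P\lambda(B)=\frac\gamma2\Big(p(B)^2-\sum_{j\in B}p_j^2\Big)-\frac\gamma2\Big(\mu\,p(B)-\sum_{j\in B}p_j^2\Big)=-\frac\gamma2\,p(A)\,p(B).
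$$
Every $A\subseteq N$ occurs in some sensible plan, and $\gamma>0$. Taking the cheapest sensible plan proves the lemma.
\end{proof}

Finally, set
$$
\theta=C-\frac\gamma2\left(\frac{\mu^2}{4}-\frac1{2W^8}\right),
$$
which is computable in polynomial time. By Lemma~\ref{lem:second} and (\ref{eq:gap}), the optimal cost is at most $\theta-\gamma/(4W^8)+O(W^{-9})$ if the \textsc{Partition} instance has a solution. Otherwise it is at least $\theta+\gamma/(4W^8)-O(W^{-9})$. Both bounds still hold after $p_d$ is raised from $0$ to $\mu^3$. This proves Theorem~\ref{theo:adaptive}.

\section{Conclusions}

Stochastic score classification, and hence the minimum-cost evaluation of symmetric Boolean functions, is NP-hard with three classes, for adaptive and for non-adaptive strategies. For adaptive strategies this locates the boundary of tractability between two classes and three.

Our reductions start from \textsc{Partition}, so they do not exclude an FPTAS. They also rely on unequal costs, and leave the unit-cost problem open. We do not know the complexity of the non-adaptive problem with two classes. Finally, for arbitrary classes an optimal decision tree may be exponentially large. Is \ASC{} then in NP, or is it hard for a larger class such as PSPACE?

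\end{document}
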